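\documentclass{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}

\title{Donaldson-Thomas Transformation of Wild Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple adjoint group and let $S$ be a surface with a positive braid at each puncture. Goncharov and Kontsevich attached a cluster Poisson variety to these data. Framed wild character varieties are examples, and so is the configuration space $\mathrm{Conf}_n^\times(\mathbb{P}^{m-1})$, whose cluster Donaldson-Thomas transformation was found by Weng.

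We extend Weng's theorem to any genus and to arbitrary irregular types, allowing ramification and repeated exponential factors. For $\PGL_m$ and $\chi(S)<0$, we prove that the cluster Donaldson-Thomas transformation exists unless there is a single pole whose irregular class is one Galois orbit taken twice, and that in this case it does not exist. For every $G$ we give a necessary and sufficient condition when $\chi(S)<0$ and there are at least two poles. In the positive cases the transformation is an explicit twist of flags, and Fock-Goncharov duality follows. We also show that existence fails for general positive braids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} encoded the Donaldson-Thomas invariants of a quiver with potential in one formal automorphism of a cluster Poisson variety. Keller \cite{Kel} and Goncharov and Shen \cite{GS1} gave a criterion for a sequence of mutations to realize this automorphism, which is then called the cluster Donaldson-Thomas transformation. Weng \cite{Weng} proved that it exists on the space of configurations of $n$ points in $\mathbb{P}^{m-1}$, and that it replaces the points by the hyperplanes through $m-1$ consecutive ones.

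Such a configuration is the Stokes data of a differential equation on the sphere with one irregular singularity. In this paper we ask for which Stokes data, on which surfaces and for which groups, Weng's theorem remains true.

\subsection{Main Result}

Let $G$ be a simple adjoint complex group with Dynkin nodes $I$ and Weyl group $W$. Let $\sigma_i$ be the generators of the positive braid monoid, let $\Delta$ be the lift of $w_0$, and write $x\preceq y$ for left divisibility. The pinned automorphism $*$ of $G$ induces the involution $i\mapsto i^*$ with $\sigma_i\Delta=\Delta\sigma_{i^*}$. We write $F\xrightarrow{w}F'$ for two flags in relative position $w$, and call them \emph{opposite} if $w=w_0$.

Let $S$ be an oriented surface with a positive braid $\beta_p$ at each puncture $p$. Write $\beta_p=\sigma_{i_1}\cdots\sigma_{i_l}$ and extend the word periodically. A point of the moduli space $\X(S,\beta)$ is a $G$-local system on $S$ together with, near each $p$, a sequence of flat flags $(F_t)_{t\in\mathbb{Z}}$ such that
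\[
F_{t-1}\xrightarrow{s_{i_t}}F_t,\qquad F_{t+l}=MF_t .
\]
Here $M$ is the monodromy around $p$. If $\beta_p=1$, this is a single invariant flag. We use the cluster Poisson structure of Goncharov and Kontsevich \cite{GK} and of Shen and Weng \cite{SW} in the following three situations.
\begin{itemize}
\item[(a)] $\chi(S)<0$.
\item[(b)] $S$ is a twice-punctured sphere, and either both braids involve every $\sigma_i$ or one is divisible by $\Delta^2$.
\item[(c)] $S$ is a once-punctured sphere and $\Delta^2\preceq\beta_p$.
\end{itemize}

A \emph{twist} of $(F_t)$ is a sequence of flags $(E_t)$ with $E_{t+l}=ME_t$ such that
\begin{equation}\label{twist}
E_t\text{ is opposite to }F_t,\qquad E_{t-1}\xrightarrow{s_{i_t^*}}E_t,\qquad E_{t-1}\text{ is not opposite to }F_t .
\end{equation}
If a generic point has a unique twist at every puncture, we obtain rational maps
\[
\tw:\X(S,\beta)\dashrightarrow\X(S,\beta^*),\qquad H:=*\circ\tw:\X(S,\beta)\dashrightarrow\X(S,\beta).
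\]

In Definition \ref{stokes} we single out a class of braids that we call \emph{Stokes braids}. Each comes with a subset $J\subset I$ and a permutation $\varphi$ of $J$. The braid of every irregular type is a Stokes braid (Proposition \ref{irregular}). For such a braid, $J$ is the Dynkin diagram of the centralizer of the irregular type, and $\varphi$ is induced by the formal monodromy. The space $\X(S,\beta)$ is then the wild character variety \cite{Boa,BY}, framed by an invariant Borel subgroup of each centralizer. The Stokes braids with $J=\emptyset$ are all positive braids having a power divisible by $\Delta$.

\begin{thm}\label{main}
Suppose that every $\beta_p$ is a Stokes braid, with data $(J_p,\varphi_p)$.
\begin{enumerate}
\item If every $J_p$ is empty, then $\X(S,\beta)$ has a cluster Donaldson-Thomas transformation in each of the situations (a), (b), (c).
\item Suppose that $\chi(S)<0$ and $S$ has at least two punctures, or that $S$ is a twice-punctured sphere with one braid divisible by $\Delta^2$. Then the cluster Donaldson-Thomas transformation exists if and only if no orbit of any $\varphi_p$ contains two adjacent nodes.
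\item Suppose that $G=\PGL_m$ and $\chi(S)<0$. Then the cluster Donaldson-Thomas transformation fails to exist if and only if $S$ has one puncture $p$, $m$ is even, and $\{1,3,\dots,m-1\}$ is an orbit of $\varphi_p$.
\end{enumerate}
In every case where existence is asserted, $H$ is well defined and is the cluster Donaldson-Thomas transformation.
\end{thm}

By Example \ref{examples}, the exception in (3) is a single pole whose exponential factors form one Galois orbit, each with multiplicity two. For $m=2$ and a tame pole this is the familiar exception of once-punctured surfaces. The obstruction in (2) never occurs for $\PGL_m$, but it occurs for $\mathrm{PSp}_6$.

\begin{exmp}
Take $G=\PGL_m$ and $\beta=(\sigma_1\cdots\sigma_{m-1})^n$ on the once-punctured sphere. A configuration $[l_1,\dots,l_n]$ gives the flags $l_a\subset l_a+l_{a+1}\subset\cdots$. The twist of such a flag is $l_{a+m-1}\subset l_{a+m-1}+l_{a+m-2}\subset\cdots$. So $H$ sends $l_a$ to the line dual to $l_{a+1}+\dots+l_{a+m-1}$. This is the hyperplane map $\iota\circ\Xi\circ\iota$ of \cite{Weng}. (The indices displayed there for this composition differ from ours by a cyclic shift.)
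\end{exmp}

One might hope that, for $\PGL_m$ with several punctures, no condition on the braids is needed. This is false.

\begin{thm}\label{counter}
Let $G=\PGL_m$ with $m\ge4$, and let $S$ have $\chi(S)<0$ and at least two punctures. If $\beta_p=(\sigma_1\sigma_3\sigma_2^2\sigma_1\sigma_3)^3$ for some $p$, then $\X(S,\beta)$ has no cluster Donaldson-Thomas transformation, whatever the other braids are.
\end{thm}

\subsection{Earlier Work}

The results closest to Theorem \ref{main} are the following.
\begin{itemize}
\item On the once-punctured sphere, Weng's theorem was extended to double Bott-Samelson cells by Shen and Weng \cite{SW}, to braid varieties in \cite{CGGLSS}, and to the twist on positroid varieties in \cite{CLSW}. Situation (c) is contained in \cite{SW}. The idea of twisting by passing $\Delta$ through a braid comes from these papers.
\item Goncharov and Shen \cite{GS1,GS2} treated the case in which every $\beta_p$ is a power of $\Delta$, apart from a few surfaces.
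\item Inoue, Ishibashi, and Oya \cite{IIO} treated the twice-punctured sphere with the trivial braid at one puncture and a power of a Coxeter element at the other.
\item Fraser and Pylyavskyy \cite{FP} proved that the Weyl group acts by cluster transformations for $\mathrm{SL}_m$, $m>2$, on a closed surface with one tame puncture. They indicated the consequence for the Donaldson-Thomas transformation.
\end{itemize}
That the answer should be a half-turn of the Stokes directions goes back to Gaiotto, Moore, and Neitzke \cite{GMN}. What we add is the case of general irregular types in any genus, the Weyl group action at an irregular pole that this requires, and the obstructions.

\subsection{Fock-Goncharov Duality}

\begin{cor}
In the positive cases of Theorem \ref{main}, the duality conjecture of \cite{FG3} holds for the cluster Poisson variety $\X(S,\beta)$. That is, its algebra of regular functions has a theta basis indexed by the integral tropical points of the Langlands dual cluster $\mathcal{A}$-variety.
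\end{cor}
\begin{proof}
The cluster complex contains two opposite chambers, so it lies in no half-space. Apply \cite[Proposition 0.14]{GHKK}.
\end{proof}

\subsection{Structure of the Paper}
\begin{itemize}
\item Section \ref{s2} introduces Stokes braids.
\item Section \ref{s3} states the facts from cluster theory that we use.
\item Section \ref{s4} recalls the cluster coordinates on $\X(S,\beta)$.
\item Section \ref{s5} proves existence. We factor $H$ into shifts and reflections, show that the factors are cluster transformations, and compute the $c$-matrix by approximating the universal cover by polygons.
\item Section \ref{s6} proves non-existence and lists the cases we do not settle.
\end{itemize}

\section{Combinatorics of Stokes Braids}\label{s2}

\subsection{Chains and Ribbons}

Fix a pinning $x_i,y_i$ of $G$, with Borel subgroups $B_\pm$ and unipotent radicals $U_\pm$. Put $h_i=\omega_i^\vee$ and $\dot s_i=x_i(-1)y_i(1)x_i(-1)$. We identify elements of $W$ with their lifts to the braid monoid.

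A \emph{chain} of type $(i_1,\dots,i_l)$ is a sequence of flags $F_0\xrightarrow{s_{i_1}}\cdots\xrightarrow{s_{i_l}}F_l$. A chain of reduced type is determined by its ends. By Deligne \cite{Del2}, braid moves canonically identify the chains of any two words for one braid $\beta$. Hence a chain of type $\beta$ has a well-defined flag at every prefix $x\preceq\beta$. The chains starting at $B_+$ are given by the partial products of
\[
b(z)=x_{i_1}(z_1)\dot s_{i_1}\cdots x_{i_l}(z_l)\dot s_{i_l},\qquad z\in\mathbb{C}^l .
\]

For $J\subset I$, let $\Delta_J$ be the lift of the longest element $w_J$ of $W_J$, and let $L_J$ be the group generated by $x_j,y_j$ with $j\in J$. The \emph{residue} $\Res_J(F)$ consists of the flags whose position relative to $F$ lies in $W_J$. It is a flag variety of $L_J$. For $J=\{j\}$ it is a projective line, the \emph{$j$-panel} of $F$.

\begin{defn}\label{stokes}
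An element $w\in W$ is a \emph{ribbon} from $J$ to $J'$ if $w^{-1}\alpha_j=\alpha_{\varphi(j)}$ for a bijection $\varphi:J\to J'$ (compare \cite{DM}). A positive braid $\beta$ is a \emph{Stokes braid of type $J$} if
\begin{enumerate}
\item $\beta$ is a product of ribbons from $J$ to $J_1$, from $J_1$ to $J_2$, and so on back to $J$;
\item $\nu:=\Delta_J^{-1}\Delta$ satisfies $\nu\preceq\beta^N$ for some $N$.
\end{enumerate}
We write $\varphi$ for the resulting permutation of $J$.
\end{defn}

The permutation $\varphi$ preserves the Dynkin diagram of $J$, and $\sigma_j\beta=\beta\sigma_{\varphi(j)}$. So $\beta$ commutes with $\Delta_J$, and $\nu^{-1}\beta\nu=\beta^*$. If $J=I$ then $\beta=1$. Otherwise $\nu$ involves every generator because $G$ is simple, and hence so does $\beta$.

\begin{lem}\label{transport}
Write a Stokes braid by concatenating reduced words of its ribbons. For $g\in L_J$ and any $z$ there is $z'$ with $g\,b(z)=b(z')\varphi(g)$, and with the analogous identity at the end of each ribbon. Here $\varphi$ acts on $L_J$ as the pinned automorphism.
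\end{lem}
\begin{proof}
It suffices to treat one ribbon $w$. Then $b(z)$ runs through $U_w\dot w$, where $U_w$ is generated by the root subgroups with $\alpha>0>w^{-1}\alpha$. Such a root is not $\alpha_j$, and $w^{-1}\alpha\neq-\alpha_{\varphi(j)}$. So this set of roots is stable under adding $\pm\alpha_j$, and $L_J$ normalizes $U_w$. Finally $\dot w^{-1}g\dot w=\varphi(g)$.
\end{proof}

Thus a chain $F$ of type $\beta$ gives an isomorphism $\Res_J(F_0)\cong\Res_J(F_l)$, induced by an isomorphism of groups. We call it \emph{transport}. Each flag of $\Res_J(F_0)$ is joined to its transport by a chain of type $\beta$. This is the chain obtained from $F$ by the relation $u\beta=\beta\varphi(u)$, $u\in W_J$.

\subsection{Irregular Types}

An \emph{irregular type} is an element $Q\in\mathfrak{t}\otimes z^{-1/r}\mathbb{C}[z^{-1/r}]$ whose continuation around $0$ is a $W$-translate of $Q$. Let $R_Q$ be the set of roots with $\alpha(Q)=0$, and choose a positive system $R_Q^+$ in it. We may choose $w\in W$ with $Q(e^{2\pi i}z)=wQ(z)$ and $wR_Q^+=R_Q^+$. Fix a small $\rho>0$, and then a small positive multiple $\xi$ of the sum of the coroots of $R_Q^+$. The \emph{braid of $Q$} is the class of the loop
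\[
\vartheta\longmapsto Q(\rho e^{i\vartheta})+\xi\ \in\ \mathfrak{t}^{\mathrm{reg}}/W,\qquad \vartheta_0\le\vartheta\le\vartheta_0+2\pi,
\]
with $\vartheta_0$ generic.

\begin{prop}\label{irregular}
The braid of $Q$ is a Stokes braid. Its type is the set of simple roots of $R_Q^+$, and $\varphi$ is the permutation induced by $w^{\pm1}$.
\end{prop}
\begin{proof}
Call a path in $\mathfrak{t}^{\mathrm{reg}}$ positive if $\arg\alpha$ is decreasing whenever $\operatorname{Re}\alpha$ vanishes. A positive path represents the positive braid of the gallery followed by its real part \cite{Del1}. Consider
\[
q(\vartheta,\psi)=e^{-i\psi}Q(\rho e^{i\vartheta})+\xi .
\]
For $\alpha\in R_Q^+$, the value $\alpha(q)$ is a positive constant. For $\alpha\notin R_Q$, the derivative of $\arg\alpha(q)$ is at most $-1/2r$ in $\vartheta$ and is close to $-1$ in $\psi$. So the braid $\beta$ of $Q$ is positive.

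Away from the Stokes directions, the simple roots of $R_Q^+$ are simple for the chamber of $\operatorname{Re}q$, because $\xi$ is small. Near a Stokes direction, no wall is crossed twice and no wall of $R_Q$ is crossed. So $\beta$ is a product of ribbons.

The segment from $(\vartheta_0,0)$ to $(\vartheta_0,\pi)$ crosses each wall outside $R_Q$ exactly once, so it represents $\nu$. The segment from $(\vartheta_0,\pi)$ to $(\vartheta_0+2\pi N,0)$ is positive for large $N$. Their concatenation represents $\beta^N$, so $\nu\preceq\beta^N$.
\end{proof}

\begin{exmp}\label{examples}
For $\PGL_m$, the set $J$ cuts $\{1,\dots,m\}$ into blocks, and a ribbon moves each block preserving its order. So no $\varphi$-orbit contains adjacent nodes. A Galois orbit of $k$ exponential factors of multiplicity $d$ gives $k$ blocks of size $d$, permuted cyclically. Hence $\{1,3,\dots,m-1\}$ is a $\varphi$-orbit exactly when there is one Galois orbit and $d=2$.

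For $\mathrm{PSp}_6$ and $Q=z^{-1/2}\mathrm{diag}(1,1,1,-1,-1,-1)$, the set $J$ has type $\mathrm{A}_2$, and $w=-w_J$ exchanges its two nodes.
\end{exmp}

\subsection{Shifts}

Suppose that $x\preceq\beta^N$ and that $x^{-1}\beta x$ is positive. The \emph{shift by $x$} of a periodic chain of type $\beta$ is the periodic chain of type $x^{-1}\beta x$ obtained by starting at the prefix $x$.

\begin{lem}\label{shift}
Every shift is a composition of braid moves and of shifts by the first letter of a word.
\end{lem}
\begin{proof}
Let $x\neq1$, and let $a=x\wedge\beta$ be the greatest common left divisor. Since $x\preceq\beta x$, we have $x\wedge\beta^k\preceq\beta(x\wedge\beta^{k-1})$. If $a=1$, induction gives $x\wedge\beta^k=1$ for all $k$, which is absurd. So write $x=ax'$ and $\beta=a\beta'$ with $a\ne1$. The shift by $a$ is of the required form and produces $\beta_1=\beta'a$. Moreover $x'\preceq\beta_1^N$ and $x'\preceq\beta_1x'$. We conclude by induction on the length of $x$.
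\end{proof}

\section{Review of Cluster Theory}\label{s3}

A \emph{seed} consists of a set of vertices, some of them frozen, a skew-symmetrizable matrix $\eps$, and coordinates $X_v$. The entries of $\eps$ are integers except possibly between frozen vertices. Mutation at an unfrozen vertex $k$ negates row and column $k$, inverts $X_k$, and for $u,v\neq k$ sets
\[
\eps'_{uv}=\eps_{uv}+[\eps_{uk}]_+[\eps_{kv}]_+-[-\eps_{uk}]_+[-\eps_{kv}]_+,\qquad
X'_v=X_vX_k^{[\eps_{vk}]_+}(1+X_k)^{-\eps_{vk}} .
\]
A \emph{cluster transformation} is a composition of mutations and an isomorphism of seeds. After any sequence of mutations, each coordinate has the form $X^cP/P'$, where $P$ and $P'$ are polynomials with constant term $1$ \cite{FZ,GHKK}. The exponent $c$ is its \emph{$c$-vector}.

\begin{defn}
A cluster transformation from a seed without frozen vertices to itself is a \emph{cluster Donaldson-Thomas transformation} if its matrix of $c$-vectors is $-\mathrm{Id}$.
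\end{defn}

\begin{thm}\label{facts}
The following statements are known.
\begin{enumerate}
\item Each $c$-vector is nonnegative or nonpositive \cite{GHKK}.
\item If the $c$-vectors of all unfrozen coordinates are nonnegative, then the sequence of mutations only relabels the seed. In particular, it fixes the frozen coordinates \cite{GHKK,NZ}, \cite[\S3]{GS1}.
\item If the initial seed is mutated at $k$, a $c$-vector changes only in its $k$th entry. That entry becomes $-c_k+\sum_vc_v[\pm\eps_{vk}]_+$ for one of the two signs \cite{NZ}.
\item A cluster Donaldson-Thomas transformation is unique, and its $c$-matrix is $-\mathrm{Id}$ in every seed \cite[\S3]{GS1}.
\item If a seed has a cluster Donaldson-Thomas transformation, so does its restriction to any subset of vertices \cite{Mul,CL}.
\item The quiver of a triangulated once-punctured closed surface has no cluster Donaldson-Thomas transformation \cite{FST,Lad}.
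\end{enumerate}
\end{thm}

For the torus, the quiver in (6) is the \emph{Markov quiver}, an oriented triangle of double arrows.

\section{Cluster Coordinates on Spaces of Stokes Data}\label{s4}

\subsection{Fences, Triangles, and Surfaces}

A \emph{fence} is a word in \emph{top letters} $i^+$ and \emph{bottom letters} $i^-$. For each $i\in I$ draw a horizontal line, called \emph{level} $i$. The letters $i^\pm$ cut it into \emph{strings}, which are the vertices of a seed. The leftmost string $l_i$ and the rightmost string $r_i$ are frozen.

The matrix $\eps$ is a sum over the letters. Let a letter $i^-$ have the strings $l$ and $r$ on its left and right, and let $v$ be the string of level $k\neq i$ passing by it. This letter contributes
\[
\eps_{rl}=-\eps_{lr}=1,\qquad \eps_{vr}=-\eps_{vl}=-\tfrac12\langle\alpha_k,\alpha_i^\vee\rangle,\qquad \eps_{lv}=-\eps_{rv}=-\tfrac12\langle\alpha_i,\alpha_k^\vee\rangle .
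\]
A letter $i^+$ contributes the negatives of these numbers.

Let $\ev(X)$ be the product, from left to right, of $h_i(X_v)$ for each string $v$ of level $i$, of $y_i(1)$ for each $i^+$, and of $x_i(1)$ for each $i^-$. The partial products $g$ give a top chain of flags $gB_+$ and a bottom chain of flags $gB_-$. The two ends carry the frames $1$ and $\ev(X)$. Forgetting the frames amounts to forgetting the frozen coordinates \cite{FG2,SW}. Rotating a fence by $180^\circ$ turns $i^\pm$ into $(i^*)^\mp$ and preserves the seed.

A \emph{triangle} consists of three pairwise opposite flags with a frame on each side. Choose one corner as its \emph{base}. Goncharov and Shen \cite{GS2} assign to it the fence of a reduced word of $w_0$ in bottom letters, with the base on top. They add $|I|$ frozen vertices for the bottom side. Each of these is joined to only two strings, namely those on either side of one letter.

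Triangles and letters, which we call \emph{pieces}, are glued by amalgamation. Frozen vertices are identified, their coordinates are multiplied, and the matrices are added. A disk glued in this way is a \emph{polygon}. Its corners carry chains of some types $\gamma_1,\dots,\gamma_k$. Read clockwise, its boundary is a closed chain of type $\gamma_1\Delta\cdots\gamma_k\Delta$.

In situation (a), choose an ideal triangulation of $S$ without self-folded triangles. Insert the letters of $\beta_p$ as top letters along the edges at $p$, in counterclockwise order. Gluing gives a seed for $\X(S,\beta)$ with no frozen vertices. In situation (b), use a cyclic fence with one braid on top and one on the bottom. In situation (c), use the unfrozen part of a fence with boundary $\beta_p$. We always work on the irreducible component parametrized by these coordinates.

\begin{thm}[{\cite{FG2,GS2,SW}, \cite[\S8]{GK}}]\label{moves}\leavevmode
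\begin{enumerate}
\item Any two decompositions of a polygon with given corner braids yield seeds related by mutations at unfrozen vertices. This includes the frozen coordinates, and it holds at every positive point. The move $i^+i^-\leftrightarrow i^-i^+$ and the braid move $iji\leftrightarrow jij$ are single mutations at the middle string.
\item In situation (a), the seeds for all choices of triangulation, bases, words, and positions of the letters are related by mutations.
\item The automorphism $*$ preserves the coordinates and replaces each letter $i$ by $i^*$.
\end{enumerate}
\end{thm}

\begin{cor}\label{shiftcluster}
The shift by $\nu$ at a puncture is a cluster transformation in situations (a) and (b).
\end{cor}
\begin{proof}
A shift by one letter only renumbers the letters, so (a) follows from Lemma \ref{shift} and Theorem \ref{moves}. In a cyclic fence, $i^+i^-\leftrightarrow i^-i^+$ is still a mutation, because the two outer strings meet the middle one with the same sign. A braid move is still the same sequence of mutations if the remaining letters involve every level, because then no two of its strings are identified. This is automatic when both braids involve every generator. Otherwise the braids are $1$ and $\Delta^2\gamma$. We then use words that begin with two reduced words of $w_0$, and every braid move needed for the shift by $\Delta$ can be made outside one copy of $\Delta$.
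\end{proof}

\subsection{Reflection of a Letter}

We also need the reflection of Shen and Weng \cite{SW}. Suppose a fence begins with $i^+$, and put $h=\prod_kh_k(X_{l_k})$. By the definition of $\dot s_i$,
\begin{equation}\label{reflection}
h\,y_i(1)=x_i(\alpha_i(h))\,\dot s_i\cdot s_i(h)\,x_i(1).
\end{equation}
So we may replace $i^+$ by $i^-$ and $h$ by $s_i(h)$, at the cost of changing the left frame. The unfrozen seed does not change. The new leftmost bottom flag is not opposite to the old leftmost top flag. Hence the boundary chain changes exactly by the relation $\Delta\sigma_i=\sigma_{i^*}\Delta$ along the left side.

We may reflect the first letter, move it to the right of the remaining top letters, and repeat. This turns a word $\mathbf{w}$ in top letters into the reversed word $\mathbf{w}^\circ$ in bottom letters. The same procedure works with top and bottom exchanged.

\section{The Twist Map and Cluster Donaldson-Thomas Transformation}\label{s5}

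\subsection{A Factorization of the Twist Map}

Fix a puncture with a Stokes braid $\beta$ of type $J$. Let $\theta$ be the automorphism of $\Res_J(F_0)$ that applies $M$ and then transports back from $\Res_J(F_l)$. It fixes $F_0$. Each fixed point of $\theta$ extends by transport to a chain $\widehat F$ of type $\beta$ with $\widehat F_{t+l}=M\widehat F_t$.

For $E$ opposite to $F$, let $\pr(E)\in\Res_J(F)$ be the flag at the prefix $\Delta_J$ of $F\xrightarrow{w_0}E$.

\begin{prop}\label{factor}
Let $\nu\preceq\beta^N$ and $k\ge N$.
\begin{enumerate}
\item Suppose that $E_0,\dots,E_{kl}$ satisfy \eqref{twist}, and let $\widehat F$ be the chain obtained by transporting $\pr(E_{kl})$. Then $E$ agrees with the shift of $\widehat F$ by $\nu$ for $0\le t\le(k-N)l$.
\item The twists of $F$ are exactly the shifts by $\nu$ of the chains $\widehat F$ coming from fixed points of $\theta$ with $F_0\xrightarrow{w_J}\widehat F_0$.
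\end{enumerate}
\end{prop}
\begin{proof}
Condition \eqref{twist} says that the chains $F_{t-1}\to F_t\to E_t$ and $F_{t-1}\to E_{t-1}\to E_t$ correspond under $\sigma_i\Delta=\Delta\sigma_{i^*}$. So all the $E_t$ are read off from the single chain $F_0\to\dots\to F_{kl}\to E_{kl}$. Its type is
\[
\beta^k\Delta=\Delta\,\beta^{*k}=\Delta_J\,\beta^k\,\nu .
\]
The middle expression exhibits $E$ and the last one exhibits $\widehat F$. Since $\Delta=\Delta_J\nu$ and $\nu\beta^{*(k-N)}=\beta^{k-N}\nu\preceq\beta^k$, we get (1).

If $E$ is a twist, then $\pr(E_0)$ is fixed by $\theta$, and (1) recovers $E$ from it. Conversely, start from a fixed point, and take $E_{kl}$ to be the flag of the shifted chain. It is opposite to $F_{kl}$, so it generates a solution of \eqref{twist}. By (1), with $k$ arbitrarily large, this solution is the shifted chain.
\end{proof}

Let $O\subset J$ be a $\varphi$-orbit of pairwise non-adjacent nodes. Then $\Res_O(F_0)$ is a product of projective lines, which $\theta$ permutes cyclically. We will see that generically $\theta$ has exactly one fixed point there besides $F_0$. Let $s_O$ be the involution that replaces $F$ by the corresponding chain.

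If all $\varphi$-orbits are of this kind, then $w_J$ is a reduced product of the elements $w_O$. This is the standard description of the fixed subgroup $W_J^\varphi$ as a Coxeter group. The corresponding product of the $s_O$ takes $F_0$ to a fixed point in position $w_J$. So by Proposition \ref{factor}, the composition
\begin{equation}\label{factorization}
\prod_p\ (\text{shift by }\nu\text{ at }p)\circ(\text{product of the }s_O\text{ at }p)
\end{equation}
produces a twist at every puncture. In view of Corollary \ref{shiftcluster}, it remains to understand $s_O$.

\subsection{Tracks}

In this subsection seeds may be infinite, but they are locally finite.

\begin{defn}
A \emph{track} is a bi-infinite sequence $Z$ of distinct vertices, together with integers $d_v(e)$ for each vertex $v$ and each \emph{edge} $e$, that is, each pair of consecutive vertices of $Z$. We require the following.
\begin{itemize}
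\item $d_v(e)=-1$ for the ends of $e$, $d_v(e)=0$ for the other $v\in Z$, and $d_v(e)\ge0$ for $v\notin Z$.
\item For fixed $v$ or fixed $e$, only finitely many $d_v(e)$ are nonzero.
\item If $a\in Z$ has incoming edge $e^-$ and outgoing edge $e^+$, then $\eps_{va}=d_v(e^-)-d_v(e^+)$ for all $v$.
\end{itemize}
A \emph{closed track} is the same with a cyclic sequence of length at least two. We say that $v$ is \emph{attached} to $e$ if $d_v(e)>0$. Each solution $(c_e)$ of the recursion below defines a transformation $X\mapsto\wt X$:
\begin{equation}\label{Phi}
c_{e^+}=\frac{X_a\,c_{e^-}}{1+c_{e^-}},\qquad\qquad \wt X_v=X_v\prod_e(1+c_e)^{d_v(e)} .
\end{equation}
\end{defn}

The recursion is affine in $1/c_e$. So a closed track with $\prod_{a\in Z}X_a\neq1$ has a unique nonzero solution.

\begin{lem}\label{mutatetrack}
In each of the following cases, mutation takes a track to a track and intertwines the transformations \eqref{Phi}.
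\begin{enumerate}
\item We mutate at $a\in Z$, and $Z$ has length at least three. Then $a$ is removed, and $e^\pm$ merge into an edge $e$ with $d_a(e)=1$ and $d_v(e)=\min\{d_v(e^-),d_v(e^+)\}$ for $v\neq a$.
\item We mutate at $v\notin Z$, attached to no edge. Then $Z$ and $d$ are unchanged.
\item The matrix $\eps$ is skew-symmetric, and we mutate at $v\notin Z$, attached to a single edge $e$ with $d_v(e)=1$. Then $v$ is inserted between the ends of $e$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $a^\pm$ be the neighbors of $a$ on $Z$. For $v\neq a$, mutation adds $[\eps_{va}]_+$ to $\eps_{va^-}$ and subtracts $[-\eps_{va}]_+$ from $\eps_{va^+}$. Also
\[
d_v(e)=d_v(e^-)-[\eps_{va}]_+=d_v(e^+)-[-\eps_{va}]_+ .
\]
So we get a track. Put $c_e=c_{e^-}(1+X_a)$. Then $1+c_e=(1+c_{e^-})(1+c_{e^+})$, and the recursion holds with $X'_{a^-}=X_{a^-}(1+X_a)$ and $X'_{a^+}=X_{a^+}X_a/(1+X_a)$. Moreover
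\[
\wt X_a=\frac{X_a}{1+c_e},\qquad 1+\wt X_a=\frac{1+X_a}{1+c_{e^+}} .
\]
Substituting in the mutation formula, the edges $e^\pm$ contribute exactly $(1+c_e)^{d_v(e)}$ to $\wt X'_v/X'_v$.

(2) Here $\wt X_v=X_v$, and $v$ is not joined to $Z$.

(3) After the mutation, give the two new edges the values $d_v(e^\mp)=-1$ and $d_u(e^\mp)=d_u(e)+[\pm\eps'_{uv}]_+$ for $u\ne v$. The computation in (1), read backwards, shows that this is a track. Applying (1) to it returns $Z$.
\end{proof}

The mutation sequence in the next lemma is that of \cite{GS1,ILP}.

\begin{lem}\label{cycle}
Let $Z$ be a closed track such that no vertex is attached to all of its edges. Then \eqref{Phi}, with the nonzero solution, is a cluster transformation.
\end{lem}
\begin{proof}
Lemma \ref{mutatetrack}(1) preserves the hypothesis, so we may assume that $Z=\{a,b\}$. Let $e^\mp$ be the edges into and out of $a$. Then
\[
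1+c_{e^-}=\frac{X_a(1+X_b)}{1+X_a},\qquad 1+c_{e^+}=\frac{X_b(1+X_a)}{1+X_b}.
\]
We have $\eps_{ab}=0$. For $v\notin Z$ we have $\eps_{vb}=-\eps_{va}$, and the hypothesis gives $d_v(e^\mp)=[\pm\eps_{va}]_+$. So \eqref{Phi} is mutation at $a$ and $b$, followed by the exchange of $a$ and $b$. This composition preserves $\eps$.
\end{proof}

\subsection{Cluster Nature of the Reflections}

To move a chain within its $j$-panel, we insert an extra letter $y_j(c)=h_j(c^{-1})y_j(1)h_j(c)$ and push it around the puncture. The next lemma says that a Stokes braid can be put in a form through which this letter passes as it would through bottom letters.

\begin{lem}\label{ribbon}
Let $\beta\neq1$ be a Stokes braid of type $J$, written as a word $\mathbf{w}$ in top letters as in Lemma \ref{transport}. Mutations at unfrozen vertices take the fence $\mathbf{w}$ to a seed $\Sigma_\beta$ with the following properties.
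\begin{enumerate}
\item After deleting the vertices $l_k$ with $k\notin J$, the matrices of $\Sigma_\beta$ and of $\mathbf{w}^\circ$ agree. Here $l_j$ corresponds to $l_{\varphi(j)}$.
\item For $j\in J$, the seed $j^+\Sigma_\beta$ is taken to $\Sigma_\beta\,\varphi(j)^+$ by mutating, from left to right, the unfrozen vertices corresponding to level $\varphi(j)$ of $\mathbf{w}^\circ$.
\end{enumerate}
Statement (2) also holds for a triangle based at its top, with $\varphi=\mathrm{id}$ and its own reduced word in place of $\mathbf{w}^\circ$.
\end{lem}
\begin{proof}
Turn $\mathbf{w}$ into $\mathbf{w}^\circ$ by reflections and mutations, and call the resulting coordinates $X'$. Let $\Sigma_\beta$, with coordinates $X^\Sigma$, be the result of the same mutations without the reflections. Then $X'$ and $X^\Sigma$ agree away from the $l_k$. By \eqref{reflection},
\[
\ev_{\mathbf{w}}(X)=b(z)\,\ev_{\mathbf{w}^\circ}(X'),
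\]
where $z$ describes the top chain. The reflections act on the left torus by $w^{-1}$, where $w$ is the image of $\beta$ in $W$. Hence, for $j\in J$, the ratio $X'_{l_{\varphi(j)}}/X^\Sigma_{l_j}$ depends only on the unfrozen coordinates.

Suppose that braid moves give $y_j(c)\,\ev_{\mathbf{w}}(X)=\ev_{\mathbf{w}}(\wt X)\,y_{\varphi(j)}(\tilde c)$. By Lemma \ref{transport}, we have $y_j(c)b(z)=b(\tilde z)y_{\varphi(j)}(c)$, where $\tilde z$ describes the top chain of $\wt X$. Cancelling $b(\tilde z)$ gives
\begin{equation}\label{through}
y_{\varphi(j)}(c)\,\ev_{\mathbf{w}^\circ}(X')=\ev_{\mathbf{w}^\circ}(\wt X')\,y_{\varphi(j)}(\tilde c).
\end{equation}
Before the cancellation, the bottom flags of the two sides are the partial products of $y_j(c)b(z)$ and of $b(\tilde z)$, applied to $B_-$. By Lemma \ref{transport} they agree at the end of each ribbon, and hence everywhere. So the two sides of \eqref{through} describe the same polygon. They are therefore related by moves $i^+i^-\to i^-i^+$.

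(1) Let $\gamma$ be a top word containing each $j\in J$ once, and let $\delta$ be a bottom word involving every level. The unfrozen parts of the seeds
\[
\gamma\,\Sigma_\beta\,\delta,\qquad \gamma\,\mathbf{w}\,\delta,\qquad \mathbf{w}\,\varphi(\gamma)\,\delta,\qquad \mathbf{w}^\circ\varphi(\gamma)\,\delta,\qquad \varphi(\gamma)\,\mathbf{w}^\circ\delta
\]
are related by mutations. By \eqref{through}, the first and the last have the same coordinates, except that $c_jX^\Sigma_{l_j}$ is replaced by $c_jX'_{l_{\varphi(j)}}$. Here $c_j$ is the parameter of the letter $j$ of $\gamma$. So every $c$-vector has an entry equal to $1$. By Theorem \ref{facts}(1) and (2), the two seeds coincide. This proves (1), and shows that $X^\Sigma_{l_j}=X'_{l_{\varphi(j)}}$.

(2) By (1) and \eqref{through}, the stated mutations produce the unfrozen coordinates of $\Sigma_\beta\,\varphi(j)^+$. So do the mutations provided by Theorem \ref{moves}(1). By Theorem \ref{facts}(2), the two sequences also agree on the frozen coordinates. The same argument applies to a triangle, whose unfrozen coordinates are those of a fence.
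\end{proof}

Lift a decomposition of $S$ to the universal cover, on which $\Gamma=\pi_1(S)$ acts freely. The pieces around a lift of $p$ form a bi-infinite \emph{fan}. From now on, $\Sigma_\beta$ also counts as a piece.

\begin{lem}\label{fan}
Suppose the fan consists of triangles based at its center, bottom letters, and copies of $\Sigma_\beta$. For $j\in J$, the vertices mutated as the letter $j^+$ passes along the fan form a track. Moving the chain at the center within its $j$-panel acts by \eqref{Phi}. Each $c_e$ is a projective coordinate on the panel that vanishes at the original flag.
\end{lem}
\begin{proof}
Consider the moment at which $a$ is mutated. Let $e$ be the edge leaving $a$, and let $c_e$ be the current coordinate of $a$. By Lemma \ref{ribbon}, we have $\eps_{va}=1=-\eps_{av}$ when $v$ is the next vertex $a^+$ or the vertex mutated just before $a$. We have $\eps_{va}=0$ for the other vertices of the sequence. This gives the recursion, and it gives \eqref{Phi} on the sequence.

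Any other coordinate $X_v$ is multiplied by $(1+c_e)^{-\eps_{va}}$ if $\eps_{va}\le0$, and by $(c_e/(1+c_e))^{\eps_{va}}$ otherwise. As $c\to0$, every $c_e$ tends to $0$, while the new configuration tends to the old one. So the second case never occurs. Put $d_v(e)=-\eps_{va}\ge0$. Mutation at $a$ lowers the original entry $\eps_{va^+}$ by $d_v(e)$, and the result is $-d_v(e')$ for the next edge $e'$. This is the last condition in the definition of a track.
\end{proof}

\begin{lem}\label{formula}
Consider a $\Gamma$-invariant seed of the cover. Suppose that for each lift of $p$ and each $j\in O$ it has a track with the properties in Lemma \ref{fan}, and that no two of these tracks meet or are joined by an arrow. Then $s_O$ is birational, and it is given by \eqref{Phi} with the nonzero $\Gamma$-invariant solution on all the tracks.
\end{lem}
\begin{proof}
The group $\Gamma$ permutes the tracks transitively. Let $\mu$ be the product of the $X_a$ over one period of a track. In the coordinate $1/c_e$, the map $\theta^{|O|}$ is affine with slope $\mu$, and at positive points its constant term is nonzero. So it has a second fixed point when $\mu\ne1$. Near a positive point with $\mu=1$, this fixed point is close to the original flag.

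There we can move the lifted panels one at a time without leaving the coordinate charts. We get \eqref{Phi} with some nonzero solution on each track. The tracks do not affect each other, so $\wt X_a=X_a/(1+c_{e^-}(1+X_a))$. Since $X$ and $\wt X$ are $\Gamma$-invariant, so is $c$. The identity holds on a nonempty analytic open set, hence generically.
\end{proof}

In the setting of Theorem \ref{main}(2), we choose a seed \emph{adapted to $p$} as follows.
\begin{itemize}
\item If $S$ is a thrice-punctured sphere, use the two standard triangles.
\item If $S$ is any other surface with $\chi(S)<0$, triangulate it with $p$ filled in, and join $p$ to the corners of the triangle containing it.
\item If $S$ is a twice-punctured sphere and $J_p\neq\emptyset$, use a word for the other braid that begins with two reduced words of $w_0$.
\end{itemize}
In the first two cases no edge has both ends at $p$. We base the triangles of the fan at $p$, and we put the letters of the other punctures on edges that do not end at $p$. In all cases we keep the letters of $\beta_p$ together and replace them by $\Sigma_{\beta_p}$.

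\begin{prop}\label{several}
In the setting of Theorem \ref{main}(2), suppose that no orbit contains adjacent nodes. Then \eqref{factorization} is a cluster transformation.
\end{prop}
\begin{proof}
Use a seed adapted to $p$. Tracks at different lifts of $p$ lie in different pieces. Tracks at the same lift lie on non-adjacent levels, by Lemma \ref{ribbon}(1). So Lemma \ref{formula} applies, and $s_O$ is the transformation of a closed track. We check the hypothesis of Lemma \ref{cycle} for a vertex $v$ off this track.

Fix $j\in O$. If $G\neq\PGL_2$, choose the reduced words of $w_0$ to end in $jkj$, with $k$ adjacent to $j$. For the twice-punctured sphere, no string passes by the last letters of both reduced words, so we are done.

Now let $\chi(S)<0$. If some triangle at $p$ does not contain $v$, take an edge in that triangle. If $v$ is on the left side of a triangle at $p$, take the edge of its last letter. Otherwise $v$ is on the bottom side of every triangle at $p$. It is attached to at most one edge in each, which suffices if $G\ne\PGL_2$.

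The only case left is $\PGL_2$ on a thrice-punctured sphere with trivial braids. Its quiver has three isolated vertices. By Lemma \ref{formula}, each reflection is a monomial map that inverts one of the products $X_aX_b$ and fixes the other two. The product of the three reflections therefore inverts all coordinates, which is a composition of three mutations. (This case is also in \cite{GS1}.)
\end{proof}

\subsection{Surfaces with One Puncture}\label{one}

Let $G=\PGL_m$, and let $S$ have one puncture and $\chi(S)<0$. Now the tracks cross each other, and we must untangle them first.

Fix an orbit $O$. The ribbons of $\beta$ permute blocks of sizes one and two determined by $O$. So $\beta$ is a product of factors
\begin{equation}\label{blocks}
\sigma_k,\qquad \sigma_k\sigma_j\ \ (j=k\pm1),\qquad \sigma_k\sigma_{k-1}\sigma_{k+1}\sigma_k,
\end{equation}
each exchanging two adjacent blocks. Put this word at one end of one edge, and do not replace it by $\Sigma_\beta$. The extra letter passes through it by commutations and by moves $j\,kj\to kj\,k$. Each such move is one mutation, and it has the entries $\eps_{va}$ used in the proof of Lemma \ref{fan}. So that lemma holds for this fan too.

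In each triangle use the seed of \cite{FG1}. Its vertices are the triples $(a,b,c)$ with $a+b+c=m$, other than the three corners, and its arrows run around the small triangles. It is the seed of a reduced word for each choice of base, and the levels are the lines parallel to the opposite side.

We thus get a family of tracks, permuted transitively by $\Gamma$. In each triangle they are the lines on which one coordinate is a fixed element of $O'$, where $O'$ is $O$ or $O^*$ according to the numbering. The \emph{multiplicity} of a vertex is the number of tracks through it. We write $\equiv$ for equivalence under $\Gamma$.

\begin{prop}\label{single}
Unless $m$ is even and $O=\{1,3,\dots,m-1\}$, the reflection $s_O$ is a cluster transformation.
\end{prop}
\begin{proof}
Note that $m\ge3$.

\emph{Step 1: some vertex has multiplicity one.} Suppose not, and let $a=\min O'$. Whenever $b+c=m-a$, one of $b,c$ lies in $O'$. The set $O'$ contains neither $0$ nor two consecutive integers. Starting from $b=0$, we find that $m-a\in O'$, and that $O'\cap[0,m-a]$ is the set of odd numbers in that interval. So $a=1$ and $O'=\{1,3,\dots,m-1\}$, which was excluded.

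\emph{Step 2: the tracks have the following properties.}
\begin{itemize}
\item[(T1)] No two tracks share an edge.
\item[(T2)] If $e$ is an edge of $Z$ and $Z'\neq Z$, then $\sum_{v\in Z'}d_v(e)=0$.
\item[(T3)] If $v$ has multiplicity at least two, then no predecessor of $v$ on any track is equivalent to a successor of $v$ on any track.
\end{itemize}
Property (T1) is clear in triangles. In the fence of $\beta$, tracks from the bottom end keep their level along each edge, while tracks from the top end change it. Two tracks from the top end meet only in the middle string of a factor of the third kind in \eqref{blocks}.

For (T2), the sums for the two edges at $a\in Z$ differ by $\sum_{v\in Z'}\eps_{va}$. This vanishes by skew-symmetry and by telescoping along $Z'$. So it suffices to find one edge for which the sum is zero. If $Z$ and $Z'$ belong to different lifts of the puncture, take an edge far along $Z$. Otherwise take an edge in a triangle, where they are non-adjacent parallel lines.

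For (T3), suppose that a vertex $v$ has two distinct equivalent neighbors. The three sides of a triangle are distinct edges of $S$. So $v$ lies on an edge of the triangulation, and the two neighbors lie on other sides of the two adjacent triangles. Vertices on different sides of a triangle are joined only if both are next to the common corner. Since $m\ge3$, a vertex is next to at most one end of its edge. So some element of $\Gamma$ rotates a fan by two triangles. This is impossible, because the puncture has at least six corners.

\emph{Step 3: removing a crossing.} Assume (T1)--(T3). Let $x\in Z\cap Z'$, and let $x^-$ be its predecessor on $Z$. By (T1), $x^-\notin Z'$. Since $\eps_{x^-x}=-1$, the vertex $x^-$ is attached to the edge of $Z'$ leaving $x$. Similarly, the successor of $x$ on $Z$ is attached to the edge of $Z'$ entering $x$. By (T2), these attachments have $d=1$, and there are no others from $Z$ to $Z'$.

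Suppose some vertex has multiplicity at least two. By Step 1 and transitivity, there are consecutive vertices $u,v,w$ on a track $Z$ such that $u$ has multiplicity one and $v$ lies on another track $Z'$.

Let $Z''$ be a track not through $v$. By the first paragraph, $v$ is attached to $Z''$ only if $w\in Z''$, and then only to the edge $(w,y)$ leaving $w$. The same description relative to $Z'$ shows that $y$ is the predecessor of $v$ on $Z'$. By (T1), there is at most one such $Z''$. If it exists, then $v$ has multiplicity two, and the successor of $v$ on $Z'$ has multiplicity one.

In particular, every neighbor of $v$ that lies on a track is a predecessor or a successor of $v$. None of them is equivalent to $v$, since otherwise $v$ would have both a predecessor and a successor equivalent to $v$. So we can mutate at all vertices of $\Gamma v$ at once, and Lemma \ref{mutatetrack} applies to every track. Afterwards $v$ lies on at most one track, namely $Z''$. The multiplicities outside $\Gamma v$ are unchanged.

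We check that the three properties persist.
\begin{itemize}
\item (T1). A merged edge lies on no other track, by the description of attachments above. The two halves of a split edge contain $v$.
\item (T2). The sum is still independent of $e$. For a mutation at one vertex it is unchanged at distant edges.
\item (T3). The only vertices of multiplicity at least two whose neighbors on tracks change are the translates of $w$ and $y$, when $Z''$ exists. These two cases are symmetric, so consider $w$. Its new predecessors are translates of $u$, and its new successors are translates of $v$. No remaining old predecessor is a translate of $v$. So (T3) can fail only if the successor of $w$ on $Z$ was a translate of $u$. As $u$ has multiplicity one, $Z$ would then have period $u,v,w$. These vertices are pairwise inequivalent, so transitivity would force $v$ to have multiplicity one. This is a contradiction.
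\end{itemize}
After finitely many such steps all multiplicities are at most one. By (T2), no two tracks are then joined by an arrow, so Lemma \ref{formula} computes $s_O$. By (T3), the period of a track never drops to one.

\emph{Step 4: descent to $S$.} Let $\Lambda$ be the lattice spanned by the vertices of the seed of $\X(S,\beta)$. On $\Gamma$-invariant coordinates, mutating all lifts of $v$ replaces each character $X^n$, $n\in\Lambda$, by $X^n(1+X_v)^{-\eps(n,\lambda_v)}$. So does the mutation at $v$ on $S$. The two operations differ only in their new bases of $\Lambda$. Both negate $\lambda_v$, and for $x\ne v$ they are
\[
\lambda_x\mapsto\lambda_x+\sum_{\tilde v}[\eps_{\tilde x\tilde v}]_+\lambda_v\quad\text{on the cover},\qquad
f_x\mapsto f_x+[\eps(f_x,\lambda_v)]_+\lambda_v\quad\text{on }S .
\]
Initially $f=\lambda$. By (T3), we keep $f_x=\lambda_x$ for all $x$ on tracks, and only such vertices are mutated.

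Regard each $d(e)$ as a linear form on $\Lambda$, with $d(e)(\lambda_x)=\sum_{\tilde x}d_{\tilde x}(e)$. In the final seed on $S$, the reflection $s_O$ is then given by \eqref{Phi} with exponents $d(e)(f_x)$. By Lemma \ref{cycle}, it remains to prove that
\begin{equation}\label{min}
\min_e d(e)(f_x)=0\qquad\text{for every }x\text{ off the tracks}.
\end{equation}

Initially all these numbers are nonnegative. If $x$ is not on a side of a triangle, take an edge in a triangle not containing $x$. If $x$ is on a side of a triangle, take an edge in that triangle and its two rotations. At most two vertices are attached to an edge, so $x$ is not attached to all three. Thus \eqref{min} holds initially.

Now consider one mutation. An unaffected edge keeps its form, which vanishes on $\lambda_v$, so its values do not change. A merged edge has the form $d(e^-)$, which takes the value $-1$ on $\lambda_v$. Its value on the new $f_x$ is
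\[
d(e^-)(f_x)-[\eps(f_x,\lambda_v)]_+=\min\{d(e^-)(f_x),\,d(e^+)(f_x)\}.
\]
Splitting is the inverse of merging. So the minimum in \eqref{min} is preserved. Finally, if $v$ leaves the tracks, its values are $1$ on merged edges and $0$ on all others. By (T3), not all edges are merged.
\end{proof}

\subsection{Proof of \texorpdfstring{$H$}{H} being the Cluster Donaldson-Thomas Transformation}

The boundary chain of a polygon has a unique twist. It assigns to the last flag at each corner the first flag at the next corner. The following proposition is the theorem of Shen and Weng \cite{SW} in our conventions. We include a proof, because the direction of the twist matters.

\begin{prop}\label{polygon}
For any polygon, $H$ is the cluster Donaldson-Thomas transformation of the unfrozen seed.
\end{prop}
\begin{proof}
By Theorem \ref{facts}(4), we may choose the seed. Take a decomposition in which all triangles share a base, so that the unfrozen seed is a fence. Then reflect all top letters. This does not affect the twist, which commutes with braid relations.

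We are left with a bottom word $i_1\cdots i_r$. Its top flag is $B_+$, and its bottom flags are $g_kB_-$, where $g_k=x_{i_1}(t_1)\cdots x_{i_k}(t_k)$. The string between consecutive letters $k<k'$ of one level has coordinate $t_{k'}/t_k$.

Reflecting all the letters gives a fence whose top flags are the twists $E_k$ of the $g_kB_-$. Its bottom flag $g_rB_-$ is the twist of $B_+$. After a rotation by $180^\circ$ and the automorphism $*$, we are back at the original word. So $H$ is a cluster transformation.

Write $E_k=g_ku_kB_+$ with $u_k\in U_-$ and $u_0=1$. Put $i=i_k$, and let $\chi_i:U_-\to\mathbb{C}$ be the character dual to $y_i$. If $u_{k-1}=n\,y_i(a)$ with $\chi_i(n)=0$, then \eqref{twist} gives $E_k=g_{k-1}n\dot s_iB_+$. That is,
\[
u_k=x_i(-t_k)\,n\,x_i(t_k)\,y_i(-t_k^{-1}).
\]

Give all coordinates positive valuation. For each $k$, conjugate by the torus so that on each level the last parameter among $t_1,\dots,t_k$ equals $1$. On levels with no such parameter, make all parameters have positive valuation. Passing from normalization $k-1$ to normalization $k$ multiplies the parameter of $y_i$ by an element of positive valuation. So by induction $u_k$ is integral in normalization $k$. In the same normalization, $g_k^{-1}g_r\equiv1$ modulo the maximal ideal.

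Write $E_k=g_rv_kB_+$ with $v_k\in U_-$. In normalization $k$ we get $v_k\equiv u_k$, hence $\chi_i(v_k)\equiv-1$. We also get $\chi_i(v_{k-1})\equiv0$. So in the original frame
\[
v_{k-1}^{-1}v_k=y_i(-t_k^{-1}\cdot\text{unit}).
\]
Up to an inner automorphism, $*$ sends $y_i(-t)$ to $x_i(t)$. Thus $H$ inverts each $t_k$, and hence each coordinate, up to a unit.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Situation (c) is Proposition \ref{polygon}. In the other cases, let $H$ denote the composition of \eqref{factorization} with $*$. It is a cluster transformation by Theorem \ref{moves}(3), Corollary \ref{shiftcluster}, and Propositions \ref{several} and \ref{single}.

Fix a seed from Section \ref{s4} in which the letters of each braid are kept together. Work at its generic point, with a monomial valuation such that all $\val X_v>0$. We must show that the twist is unique, and that $\val H^*X_v=-\val X_v$.

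\emph{The map $\theta$ is a contraction.} Fix a lift of a puncture and $j\in J$. By mutating inside the pieces of its fan, we reach the situation of Lemma \ref{fan}. Here the word of $\beta$ counts as one piece. The function $1/c_e$ is an affine coordinate on the $j$-panel with $F_0$ removed. Backward transport across one piece has slope $X^n$, where $n$ is the sum of the vertices of the track in that piece.

The vector $n$ is a $c$-vector, as one sees by mutating along the track. For each unfrozen vertex $k$ of the piece, telescoping gives $\sum_vn_v\eps_{kv}=0$. Hence also $\sum_vn_v\eps_{vk}=0$, because all vertices of a track have the same symmetrizer. So under mutations inside the piece, $X^n$ remains a monomial, and its exponent changes as in Theorem \ref{facts}(3), for either sign. The exponent is therefore still a $c$-vector in our fixed seed. It has the entry $1$ at a frozen vertex of the piece, so it is nonnegative.

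Let $r$ be the order of $\varphi$. We conclude that $\theta^r$ acts on each $j$-panel with a slope of positive valuation. Now \eqref{factorization} provides a fixed point $\widehat F_0$ in position $w_J$. With it as origin, the flags of $\Res_J(F_0)$ in position $w_J$ form a maximal unipotent subgroup of $L_J$. By Lemma \ref{transport}, $\theta^r$ acts on this group as a torus element, whose simple root values are the slopes above. So every such flag converges to $\widehat F_0$ under iteration of $\theta$. By Proposition \ref{factor}(2), the twist is unique.

\emph{Approximation by polygons.} Fix $v$, and take a polygon $\Pi_0$ in the universal cover that contains a lift of $v$ as an unfrozen vertex. At each corner of $\Pi_0$, attach the next $k$ full turns of its fan along the side leaving that corner. Call the result $\Pi_k$.

At a corner of $\Pi_0$, the twist of $\Pi_k$ solves \eqref{twist} backwards from $M^kF'$. Here $F'$ is the first flag of $\Pi_0$ at the next corner. By Proposition \ref{factor}(1), the twisted flags at the vertices of $\Pi_0$ depend regularly on an iterate of $\theta$ applied to $\pr(F')$. As $k\to\infty$, they therefore converge to the flags of the twist on $S$. The limit lies in the coordinate chart of $\Pi_0$, because $H$ is birational. Hence
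\[
H^*X_v=\lim_{k\to\infty}H_{\Pi_k}^*X_v .
\]
By Proposition \ref{polygon}, each term is $X_v^{-1}$ times a ratio of polynomials with constant term $1$, evaluated at the periodic coordinates. So each term has valuation $-\val X_v$, and so does the limit.
\end{proof}

\section{Obstructions and Remaining Cases}\label{s6}

By Theorem \ref{facts}(4)--(6), to prove non-existence it suffices to reach the quiver of a once-punctured closed surface by mutating and deleting vertices.

\subsection{Orbits with Adjacent Nodes}

\begin{proof}[Proof of non-existence in Theorem \ref{main}(2)]
Let $O$ be an orbit of $\varphi_p$ containing adjacent nodes, which we call $1$ and $2$. The diagram of $O$ is a vertex-transitive forest, so it is a disjoint union of copies of $\mathrm{A}_2$. The permutation $\varphi_p^{|O|/2}$ exchanges $1$ and $2$.

Take a seed adapted to $p$ in which one reduced word of $w_0$ begins with $121$. Keep only the vertices on the levels in $O$, and follow the levels $1$ and $2$ for $|O|/2$ turns around $p$. By Lemma \ref{ribbon}(1), we obtain the quiver of a bottom word $121\gamma$ of type $\mathrm{A}_2$, glued by $l_1=r_2$ and $l_2=r_1$.

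A braid move is still a mutation in the glued quiver. Indeed, two neighbors of the middle string that become identified meet it with the same sign. Also, mutating and deleting the string between two consecutive equal letters replaces $ii$ by $i$. By alternating these moves we erase $\gamma$.

The glued word $121$ has three vertices: $a=l_1=r_2$, the middle string $u$, and $b=r_1=l_2$. Adding the contributions of the three letters gives $\eps_{ua}=\eps_{bu}=\eps_{ab}=2$. This is the Markov quiver.
\end{proof}

\subsection{The Exceptional Pole}

\begin{proof}[Proof of non-existence in Theorem \ref{main}(3)]
Use the seed of Section \ref{one} with $O=\{1,3,\dots,m-1\}$, and keep only the vertices on tracks.

In a triangle, these are the triples with two odd entries. The arrows between them form oriented triangles, no two of which share an arrow. An interior vertex lies in two of these triangles, and a vertex on a side lies in one.

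In the word of $\beta$, only factors of the third kind in \eqref{blocks} occur. We keep the strings of odd level and the middle string of each factor. Each factor contributes two oriented triangles. They consist of its middle string and the two strings next to its letter $k-1$, respectively $k+1$.

So our quiver is a union of oriented triangles, and each vertex lies in exactly two of them. It is therefore the quiver of a triangulated closed oriented surface. The punctures of that surface correspond to the closed paths that always enter a vertex through one triangle and leave through the other. These paths are the tracks modulo $\Gamma$. Since $\Gamma$ permutes the tracks transitively, there is exactly one puncture.
\end{proof}

Together with Example \ref{examples} and Section \ref{s5}, this completes the proof of Theorem \ref{main}.

\subsection{General Positive Braids}

\begin{proof}[Proof of Theorem \ref{counter}]
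Use a triangulation adapted to $p$, with the top word $(132213)^3$ on one edge. Let $a_0,\dots,a_3$ be the strings of level $2$ before, between, and after the three pairs $22$. Let $u_k$ and $u'_k$ be the strings of levels $1$ and $3$ that pass by the $k$th pair. Then
\[
\eps_{u_ka_{k-1}}=\eps_{a_ku_k}=\eps_{u'_ka_{k-1}}=\eps_{a_ku'_k}=1 .
\]
The strings of level $2$ in the triangles at $p$ form a path $a_3=b_0,b_1,\dots,b_s=a_0$ with $\eps_{b_ib_{i-1}}=1$. There are no other arrows among these vertices, and we delete all other vertices.

Mutating and deleting the $u_k$ and $u'_k$ gives $\eps_{a_ka_{k-1}}=2$. Mutating and deleting $b_1,\dots,b_{s-1}$, and then $a_3$, gives $\eps_{a_0a_2}=2$. What remains is the Markov quiver on $a_0,a_1,a_2$.
\end{proof}

\subsection{Remaining Cases}

Theorem \ref{main} does not decide every wild character variety.
\begin{itemize}
\item For $\chi(S)<0$, it leaves open the case of one puncture with $J_p\neq\emptyset$ and $G$ not of type $\mathrm{A}$. Section \ref{one} uses a seed of the triangle that suits all three corners at once, and we have no substitute for it in other types.
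\item On the twice-punctured sphere, it leaves open the case in which some $J_p$ is nonempty and neither braid is divisible by $\Delta^2$. Some of these spaces are treated in \cite{IIO}.
\item On the once-punctured sphere, it adds nothing to \cite{SW,CGGLSS}.
\end{itemize}

\end{document}
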